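# The best rank-1 approximation ratio of complex $m\times n\times 2$ tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best rank-1 approximation ratio of a tensor space is the smallest possible quotient of the spectral norm and the Frobenius norm. It governs the worst case of rank-1 approximation, as well as the maximal geometric measure of entanglement. For complex third-order tensors, apart from trivial sizes, the literature provides its value only for size $2\times2\times2$. In this paper, we determine the ratio for complex $m\times n\times 2$ tensors, for all $m$ and $n$. In the nontrivial range $m\le n\le 2m$, its inverse square equals $2r$, $2r+1/4$ or $2r+1$, according as $m+n$ equals $3r$, $3r+1$ or $3r+2$. Hence, for large square slabs, the ratio is about $\sqrt{3/2}$ times its value over the real field. We also obtain exact values for infinitely many sizes with any given number of slabs.

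## 1. Introduction

A complex $m\times n\times d$ tensor $\underline{\mathbf X}$ can be regarded as a list of $m\times n$ matrices $\mathbf X_1,\dots,\mathbf X_d$, called its slabs. For $\mathbf z\in\mathbb C^d$, we write $\mathbf X(\mathbf z)=z_1\mathbf X_1+\dots+z_d\mathbf X_d$. A tensor with two slabs $\mathbf A$ and $\mathbf B$ is written as $[\mathbf A\,|\,\mathbf B]$. We use $\|\cdot\|$ for the Euclidean or Frobenius norm, and $\|\cdot\|_2$ for the largest singular value of a matrix. A matrix with $\|\mathbf U\|_2\le1$ is called a contraction. Singular values and eigenvalues are listed in decreasing order.

The *spectral norm* of $\underline{\mathbf X}$ is its largest inner product, in absolute value, with a rank-1 tensor of unit norm. Equivalently,
$$
\|\underline{\mathbf X}\|_\sigma=\max_{\|\mathbf z\|=1}\|\mathbf X(\mathbf z)\|_2 . \tag{1.1}
$$
The minimum of $\|\underline{\mathbf X}\|_\sigma/\|\underline{\mathbf X}\|$ over the nonzero tensors of a given size is the *best rank-1 approximation ratio*. The problem of determining it was posed by Qi [15], who showed that it yields a convergence rate for greedy rank-1 updating. The same constant had been studied for trilinear forms on Hilbert spaces in [7], [8]. In quantum information theory, the minimizers are the pure states with the largest geometric measure of entanglement [16], [18].

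For matrices, the ratio is $\min(m,n)^{-1/2}$ over both the real and the complex field. For third-order tensors it depends on the field, and most exact results concern the real case. All real sizes up to $4\times4\times4$ are settled in [13] and [1]. Real $m\times n\times2$ tensors with $m\le n$ are considered in [11], where the ratio is shown to be $(2m)^{-1/2}$ for even $m$, and $(2m-1)^{-1/2}$ for odd $m=n$. Orders of magnitude for general sizes follow from probabilistic arguments [7], [12].

Much less is known over the complex field. For $m\times n\times 2$ tensors with $2\le m\le n$, the ratio equals $(2m)^{-1/2}$ when $n\ge2m$. Li, Nakatsukasa, Soma and Uschmajew [14] prove that it is strictly larger when $n<2m$, and leave open both its value and a sharper lower bound. To our knowledge, the only published value in this range is $2/3$ for $m=n=2$. It is due to Cobos, Kühn and Peetre [8], and corresponds to the three-qubit W state being maximally entangled [6], [17].

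In this paper, we solve the problem for all complex tensors with two slabs. We show that the ratio depends only on $m+n$ in the range $m\le n\le2m$, and that it is attained by direct sums of four small tensors. The main work lies in proving that no other tensor does better. For this, we adapt a construction of Ando [2] to factorize the two slabs with complementary positive semidefinite factors. Classical singular value inequalities then reduce the problem to scalar inequalities. The $2\times2\times2$ result is not used, and follows as a special case.

The remaining sections are arranged in the following way. Section 2 relates the ratio to best rank-1 approximation and introduces the four small tensors. In Section 3, we derive conditions on the singular values of the slabs. The main result and its consequences are presented in Section 4, and Section 5 deals with more than two slabs. We end with a discussion in Section 6. The appendices contain the full proof of the main result.

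## 2. Best rank-1 approximation and the spectral norm

Let $\underline{\mathbf Y}$ be a best rank-1 approximation of $\underline{\mathbf X}$. By first order optimality, the residual is orthogonal to $\underline{\mathbf Y}$, and one obtains the well-known identity
$$
\|\underline{\mathbf X}-\underline{\mathbf Y}\|^2=\|\underline{\mathbf X}\|^2-\|\underline{\mathbf X}\|_\sigma^2 ; \tag{2.1}
$$
see [14, proposition 1.1]. It is convenient to work with
$$
N_d(m,n)=\max\{\|\underline{\mathbf X}\|^2:\ \underline{\mathbf X}\in\mathbb C^{m\times n\times d},\ \|\underline{\mathbf X}\|_\sigma\le1\}. \tag{2.2}
$$
The best rank-1 approximation ratio equals $N_d(m,n)^{-1/2}$. Transposing the slabs shows that $N_d(m,n)=N_d(n,m)$.

Our first lemma allows us to distribute the norm evenly over two slabs.

**Lemma 2.1.** *For each $m\times n\times2$ tensor there is a tensor $[\mathbf A\,|\,\mathbf B]$ with the same size, Frobenius norm and spectral norm, such that $\|\mathbf A\|=\|\mathbf B\|$.*

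**Proof.** Put $\mathbf A=\cos\theta\,\mathbf X_1+\sin\theta\,\mathbf X_2$ and $\mathbf B=-\sin\theta\,\mathbf X_1+\cos\theta\,\mathbf X_2$. This preserves both norms. The continuous function $\|\mathbf A\|^2-\|\mathbf B\|^2$ takes opposite values at $\theta=0$ and $\theta=\pi/2$, and therefore has a zero. $\Box$

The *direct sum* of tensors with the same number of slabs is formed by placing corresponding slabs in block diagonal position. Squared Frobenius norms add under direct sums. By (1.1), the spectral norm of a direct sum is the largest of the spectral norms of the summands. We will use the following summands.

**Example 2.2.** Consider the tensors for which $\mathbf X(\mathbf z)$ equals
$$
\begin{bmatrix}z_1\\ z_2\end{bmatrix},\qquad
\begin{bmatrix}z_1&z_2\end{bmatrix},\qquad
\begin{bmatrix}z_1\end{bmatrix},\qquad
\frac{\sqrt3}{2}\begin{bmatrix}z_1&z_2\\0&z_1\end{bmatrix}. \tag{2.3}
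$$
Their squared Frobenius norms are $2$, $2$, $1$ and $9/4$. The first three clearly have spectral norm 1. For the fourth, and $\|\mathbf z\|=1$, the matrix $\mathbf I-\mathbf X(\mathbf z)\mathbf X(\mathbf z)^*$ has first diagonal entry $1/4$ and determinant $(3|z_1|^2-2)^2/16$. Hence, this tensor also has spectral norm 1. Up to scaling and a relabeling of indices, it is the W state. $\Box$

## 3. Singular value criteria for $m\times n\times 2$ tensors

Here, we derive necessary conditions for a tensor with two slabs to have spectral norm at most 1. Let $q=\min(m,n)$, and use the convention $0^0=1$. The following lemma collects the classical inequalities of Weyl and Horn for singular values of a product; see [10, section 3.3].

**Lemma 3.1.** *Let $\mathbf C=\mathbf S^{1/2}\mathbf U\mathbf T^{1/2}$, where $\mathbf U$ is an $m\times n$ contraction, and $\mathbf S$ and $\mathbf T$ are Hermitian with eigenvalues $s_i$ and $t_j$ in $[0,1]$. The singular values $\sigma_1,\dots,\sigma_q$ of $\mathbf C$ have the following properties.*

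*(i) If $i+j-1\le q$, then $\sigma_{i+j-1}\le\sqrt{s_it_j}$.*

*(ii) If $e_1\ge\dots\ge e_q\ge0$, then $\prod_{i\le q}\sigma_i^{e_i}\le\prod_{i\le q}(s_it_i)^{e_i/2}$.*

*(iii) If $\varphi$ is continuous and nondecreasing on $[0,1]$, and $\varphi(\exp x)$ is convex in $x$, then $\sum_{i\le q}\varphi(\sigma_i)\le\sum_{i\le q}\varphi(\sqrt{s_it_i})$.* $\Box$

Parts (ii) and (iii) are the standard consequences of Horn's inequalities $\prod_{i\le k}\sigma_i\le\prod_{i\le k}\sqrt{s_it_i}$, $k=1,\dots,q$.

Next, we show that the two slabs have factorizations of this type in which the outer factors sum to the identity. The proof adapts Ando's construction for operators of numerical radius at most 1; see [2] and the exposition in [4].

**Lemma 3.2.** *Let $\mathbf A$ and $\mathbf B$ be $m\times n$ matrices with $\|\mathbf A+z\mathbf B\|_2\le1$ for all $|z|=1$. Then there exist Hermitian matrices $\mathbf S$ and $\mathbf T$ with eigenvalues in $[0,1]$, and contractions $\mathbf U$ and $\mathbf V$, such that*
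$$
\mathbf A=\mathbf S^{1/2}\,\mathbf U\,\mathbf T^{1/2},\qquad
\mathbf B=(\mathbf I-\mathbf S)^{1/2}\,\mathbf V\,(\mathbf I-\mathbf T)^{1/2}. \tag{3.1}
$$

**Proof.** For finitely supported sequences $\mathbf x_j\in\mathbb C^m$ and $\mathbf y_j\in\mathbb C^n$, $j\ge0$, define
$$
Q=\sum_{j\ge0}\Big(\|\mathbf x_j\|^2+\|\mathbf y_j\|^2-2\,\mathrm{Re}\,\mathbf x_j^*(\mathbf A\mathbf y_j+\mathbf B\mathbf y_{j+1})\Big).
$$
Put $\mathbf x(z)=\sum_j\mathbf x_jz^{-j}$ and $\mathbf y(z)=\sum_j\mathbf y_jz^{-j}$. Then $Q$ is the mean over the unit circle of
$$
\|\mathbf x(z)\|^2+\|\mathbf y(z)\|^2-2\,\mathrm{Re}\,\mathbf x(z)^*(\mathbf A+z\mathbf B)\,\mathbf y(z)\ \ge\ 0 .
$$
Hence, $Q$ is a positive semidefinite Hermitian form. Its infimum over a coset of a linear subspace is the squared distance to that subspace in the associated semi-inner product, which is again a positive semidefinite Hermitian form. We may therefore define $\mathbf S$ and $\mathbf T$ by
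$$
\mathbf x^*\mathbf S\mathbf x=\inf\{Q:\ \mathbf y_0=\mathbf 0,\ \mathbf x_0=\mathbf x\},\qquad
\mathbf y^*(\mathbf I-\mathbf T)\mathbf y=\inf\{Q:\ \mathbf y_0=\mathbf y\}.
$$
Setting all free vectors to zero bounds these infima by $\|\mathbf x\|^2$ and $\|\mathbf y\|^2$. Thus the eigenvalues of $\mathbf S$ and $\mathbf T$ lie in $[0,1]$.

Let $Q_0$ be $Q$ with $\mathbf y_0$ replaced by zero, and let $Q_1$ be the sum of the terms of $Q$ with $j\ge1$. Then
$$
Q=\|\mathbf y_0\|^2-2\,\mathrm{Re}\,\mathbf x_0^*\mathbf A\mathbf y_0+Q_0,\qquad
Q_0=\|\mathbf x_0\|^2-2\,\mathrm{Re}\,\mathbf x_0^*\mathbf B\mathbf y_1+Q_1 .
$$
Note that $Q_1$ is $Q$ evaluated at the shifted sequences. We take the infimum of the first identity for fixed $\mathbf x_0,\mathbf y_0$, and that of the second for fixed $\mathbf x_0,\mathbf y_1$. This gives, for all $\mathbf x$ and $\mathbf y$,
$$
2\,\mathrm{Re}\,\mathbf x^*\mathbf A\mathbf y\le\mathbf x^*\mathbf S\mathbf x+\mathbf y^*\mathbf T\mathbf y,\qquad
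2\,\mathrm{Re}\,\mathbf x^*\mathbf B\mathbf y\le\mathbf x^*(\mathbf I-\mathbf S)\mathbf x+\mathbf y^*(\mathbf I-\mathbf T)\mathbf y .
$$
Optimizing the first inequality over complex multiples of $\mathbf x$ yields $|\mathbf x^*\mathbf A\mathbf y|\le\|\mathbf S^{1/2}\mathbf x\|\,\|\mathbf T^{1/2}\mathbf y\|$. This is equivalent to the factorization of $\mathbf A$ in (3.1). The same argument applies to $\mathbf B$. $\Box$

To exploit (3.1), we define two functions on $[0,1]$:
$$
F(h)=\begin{cases}-\log_2\big(1-\sqrt{h/2}\big),&h\le1/2,\\[1mm] \tfrac32+\tfrac12\log_2h,&h\ge1/2,\end{cases}
\qquad\quad f(h)=F(h)-\tfrac32h . \tag{3.2}
$$
For $h\le1/2$ we have $F'(h)=1/(4t(1-t)\ln2)$ with $t=\sqrt{h/2}$, and for $h\ge1/2$ we have $F'(h)=1/(2h\ln2)$. It follows that $F$ is strictly increasing and concave, with $F(0)=0$, $F(1/2)=1$ and $F(1)=3/2$. Hence, $f$ is concave and nonnegative, with $f(0)=f(1)=0$ and $f(1/2)=1/4$.

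**Proposition 3.3.** *Let $\underline{\mathbf X}=[\mathbf A\,|\,\mathbf B]$ be an $m\times n\times2$ tensor with $\|\underline{\mathbf X}\|_\sigma\le1$. Let $\alpha_i$ and $\beta_i$ be the singular values of $\mathbf A$ and $\mathbf B$. Then*
$$
\tfrac32\|\underline{\mathbf X}\|^2+\sum_if(\alpha_i^2)+\sum_if(\beta_i^2)\le m+n . \tag{3.3}
$$

**Proof.** By (1.1), all $\alpha_i$ and $\beta_i$ are at most 1. Let $\varphi(t)=-\frac12\log_2(1-t)$ for $0\le t\le1/2$, and $\varphi(t)=1+\frac12\log_2t$ for $1/2\le t\le1$. Then $\varphi$ is nonnegative and increasing, and
$$
\varphi(t)+\varphi(1-t)=1,\qquad F(h)=2\varphi\big(\sqrt{h/2}\big).
$$
Since $t\varphi'(t)=\min\{t/(1-t),1\}/(2\ln2)$ is nondecreasing, $\varphi(\exp x)$ is convex. In particular, $2\varphi(\sqrt{st})\le\varphi(s)+\varphi(t)$.

We apply Lemma 3.2 to $\mathbf A/\sqrt2$ and $\mathbf B/\sqrt2$. Lemma 3.1 (iii) then gives
$$
\sum_iF(\alpha_i^2)\le\sum_{i=1}^m\varphi(s_i)+\sum_{j=1}^n\varphi(t_j),\qquad
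\sum_iF(\beta_i^2)\le\sum_{i=1}^m\varphi(1-s_i)+\sum_{j=1}^n\varphi(1-t_j).
$$
The sum of these two inequalities is (3.3). $\Box$

## 4. The approximation ratio of $m\times n\times 2$ tensors

We can now state our main result. Since $N_2(m,n)=2m$ for $n\ge2m$ [14], it completes the determination of $N_2(m,n)$. Appendix A gives the proof in full.

**Theorem 4.1.** *Let $1\le m\le n\le2m$. The best rank-1 approximation ratio of $\mathbb C^{m\times n\times2}$ equals $N_2(m,n)^{-1/2}$, where*
$$
N_2(m,n)=\begin{cases}2r,&\text{if }m+n=3r,\\ 2r+\frac14,&\text{if }m+n=3r+1,\\ 2r+1,&\text{if }m+n=3r+2.\end{cases} \tag{4.1}
$$
*It is attained by a direct sum of the tensors in (2.3), with at most one summand having square slabs.*

**Proof sketch.** The direct sums show that $N_2(m,n)$ is at least the stated value. For the upper bound, we take slabs of equal norm. If their squared norm is not an integer, then both slabs have a singular value strictly between 0 and 1, and the terms with $f$ in (3.3) are positive. This gives the sharp bound for $m+n=3r$ and $m+n=3r+2$. For $m+n=3r+1$, Proposition 3.3 only shows that $r$ singular values of each slab are close to 1. We then apply Lemma 3.2 a second time, with unequal weights that depend on these singular values. Lemma 3.1 (i) and (ii) lead to an inequality in two real variables, which has no solution if the claimed value is exceeded. $\Box$

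Hence, $N_2(n,n)$ grows as $4n/3$, whereas its real analogue grows as $2n$. Table 1 lists the values for small sizes.

| | $n=2$ | $n=3$ | $n=4$ | $n=5$ | $n=6$ | $n=7$ |
|---|---|---|---|---|---|---|
| $m=2$ | 9/4 | 3 | 4 | 4 | 4 | 4 |
| $m=3$ | | 4 | 17/4 | 5 | 6 | 6 |
| $m=4$ | | | 5 | 6 | 25/4 | 7 |
| $m=5$ | | | | 25/4 | 7 | 8 |
| $m=6$ | | | | | 8 | 33/4 |

*Table 1: The values $N_2(m,n)$. The best rank-1 approximation ratio is $N_2(m,n)^{-1/2}$.*

**Corollary 4.2.** *Let $N=N_2(m,n)$.*

*(i) Subtracting a best rank-1 approximation $j$ times in succession from a complex $m\times n\times2$ tensor $\underline{\mathbf X}$ leaves a residual of squared norm at most $(1-1/N)^j\|\underline{\mathbf X}\|^2$. For $j=1$ this is sharp.*

*(ii) The maximum of the geometric measure of entanglement $1-\|\underline{\mathbf X}\|_\sigma^2$ over the unit vectors of $\mathbb C^m\otimes\mathbb C^n\otimes\mathbb C^2$ equals $1-1/N$.*

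*(iii) The maximal quotient of the nuclear norm and the Frobenius norm on $\mathbb C^{m\times n\times 2}$ equals $\sqrt N$.*

*(iv) Each two-dimensional subspace of $\mathbb C^{m\times n}$ contains a matrix $\mathbf C$ with $\|\mathbf C\|=1$ and $\|\mathbf C\|_2^2\ge2/N$. This is sharp if $m\le n\le 2m$ and $m+n$ is divisible by 3.*

**Proof.** Parts (i) and (ii) follow from (2.1) and (2.2). By [9, theorem 2.2], the maximal quotient in (iii) is the reciprocal of the best rank-1 approximation ratio. For (iv), take an orthonormal basis of the subspace as slabs. Sharpness holds because any direct sum of the first two tensors in (2.3) has orthogonal slabs of equal norm. $\Box$

For $m=n=3$, part (iv) confirms the value $1/2$ found numerically in [16]. The next example shows that the direct sums in Theorem 4.1 need not be the only extremal tensors.

**Example 4.3.** Let
$$
\mathbf X(\mathbf z)=\begin{bmatrix}z_1&z_2/\sqrt2&0\\0&z_1/\sqrt2&z_2\end{bmatrix}.
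$$
For $\|\mathbf z\|=1$, the matrix $\mathbf X(\mathbf z)\mathbf X(\mathbf z)^*$ has trace $3/2$ and determinant $1/2$, so its eigenvalues are $1$ and $1/2$. Hence, $\|\underline{\mathbf X}\|_\sigma=1$ and $\|\underline{\mathbf X}\|^2=3=N_2(2,3)$. Here $\mathbf X(\mathbf z)$ has rank 2 for all $\mathbf z\ne\mathbf 0$, while for the direct sum in Theorem 4.1 the rank drops at $z_1=0$. $\Box$

## 5. The approximation ratio of $m\times n\times d$ tensors

Here, we extend the first case of (4.1) to any number of slabs. Inequality (5.1) below can also be deduced from a separability theorem of Ando [3, corollary 8.4], which is used in [5] to bound norms of positive maps. We give a direct proof.

**Theorem 5.1.** *For $d\ge2$ and all $m$ and $n$,*
$$
N_d(m,n)\le\frac{d(d-1)\,m+2n}{d+1}. \tag{5.1}
$$
*Suppose that $(d-1)m/2\le n\le dm$. Then the two sides differ by less than $d(d-1)/2$, and they are equal if $d(d+1)/2$ divides $dm-n$.*

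**Proof.** After transposition, let the slabs be $n\times m$, and let $\|\underline{\mathbf X}\|_\sigma\le1$. Denote the sum of the singular values of a matrix by $\|\cdot\|_*$.

For $i\ne j$, choose a unitary $\mathbf U$ with $\mathrm{tr}(\mathbf U\mathbf X_i^*\mathbf X_j)=\|\mathbf X_i^*\mathbf X_j\|_*$. Write $\mathbf U=\sum_{k=1}^mz_k\mathbf v_k\mathbf v_k^*$, with $|z_k|=1$ and orthonormal $\mathbf v_k$. Summing $\|(\mathbf X_i+z_k\mathbf X_j)\mathbf v_k\|^2\le2$ over $k$ gives
$$
\|\mathbf X_i\|^2+\|\mathbf X_j\|^2+2\|\mathbf X_i^*\mathbf X_j\|_*\le2m . \tag{5.2}
$$

The block matrix $\mathbf G=(\mathbf X_i^*\mathbf X_j)_{i,j}$ has trace $\|\underline{\mathbf X}\|^2$ and rank at most $n$. Let $\mathbf P$ be the orthogonal projector onto its range. Since $2\mathbf P-\mathbf I$ is unitary, the off-diagonal blocks of $\mathbf P$ satisfy $\|\mathbf P_{ij}\|_2\le1/2$. The diagonal blocks of $\mathbf P$ are positive semidefinite, and those of $\mathbf G-\mathbf I$ are negative semidefinite. Together with (5.2), this yields
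$$
\|\underline{\mathbf X}\|^2-n\le\mathrm{tr}\,\mathbf P(\mathbf G-\mathbf I)\le\sum_{i<j}\|\mathbf X_i^*\mathbf X_j\|_*\le\frac{d(d-1)}2\,m-\frac{d-1}2\,\|\underline{\mathbf X}\|^2,
$$
which is (5.1).

Equality holds for the $d\times1$ matrix $\mathbf X(\mathbf z)=\mathbf z$, and for the $\binom d2\times d$ matrix of the map $\mathbf y\mapsto\mathbf z\wedge\mathbf y$. Indeed, these tensors have spectral norm 1 and squared Frobenius norms $d$ and $d(d-1)$.

For $(d-1)m/2\le n\le dm$, write $dm-n=b\,d(d+1)/2+j$ with $0\le j<d(d+1)/2$, and put $a=m-db$. The lower bound on $n$ gives $j\le(d+1)a/2$, so $a\ge0$ and $j\le da$. Take the direct sum of $a$ copies of the first tensor and $b$ copies of the second, and delete $j$ rows belonging to the former. The result has $n\times m$ slabs and spectral norm at most 1. Its squared norm falls short of the right-hand side of (5.1) by $j(d-1)/(d+1)<d(d-1)/2$. $\Box$

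Hence, for three slabs, $N_3(m,n)$ is within 3 of $(3m+n)/2$ in the entire nontrivial range $m\le n\le3m$. Equality holds when 6 divides $3m-n$.

## 6. Discussion

We have determined the best rank-1 approximation ratio of complex $m\times n\times2$ tensors. The outcome differs markedly from the real case, where the tensor with $\mathbf X(\mathbf z)$ a $2\times2$ rotation matrix and its direct sums attain the trivial bound. Over the complex field, extremal tensors are built from $1\times2$ and $2\times1$ blocks, even when the slabs are square. The W state, which is optimal for $2\times2\times2$ tensors, occurs at most once in these direct sums, and accounts for the term $1/4$ in (4.1).

For more than two slabs our result is partial. We conjecture that
$$
(d+1)\,N_d(m,n)\le(d-k)(d-k+1)\,m+k(k+1)\,n,\qquad k=0,1,\dots,d. \tag{6.1}
$$
Equality would be attained by the maps $\mathbf y\mapsto\mathbf z\wedge\mathbf y$ from $\Lambda^{k-1}\mathbb C^d$ to $\Lambda^k\mathbb C^d$ and from $\Lambda^k\mathbb C^d$ to $\Lambda^{k+1}\mathbb C^d$, and by their direct sums. The cases $k=0$ and $k=d$ are trivial, and Theorem 5.1 gives $k=1$ and $k=d-1$. We have no proof of the other cases, the first of which is $d=4$, $k=2$.

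## Appendix A: Proof of Theorem 4.1

The numbers $2m-n$ and $2n-m$ are nonnegative and congruent modulo 3. Write them as $3a+k$ and $3b+k$, with $a,b\ge0$ and $k\in\{0,1,2\}$. Then
$$
m=2a+b+k,\qquad n=a+2b+k. \tag{A.1}
$$
The values $k=0,1,2$ correspond to $m+n=3r$, $3r+2$, $3r+1$, respectively. We have $r=a+b$ in the first two cases, and $r=a+b+1$ in the third.

Take the direct sum of $a$ copies of the first tensor in (2.3), $b$ copies of the second and, if $k>0$, the tensor with $k\times k$ slabs. Its spectral norm is 1, and its squared Frobenius norm is the value in (4.1). It remains to prove the upper bounds.

### The cases $m+n=3r$ and $m+n=3r+2$

Let $\{x\}$ denote the fractional part of $x$. By concavity, $f(x)+f(y)$ is at least $f(0)+f(x+y)$ if $x+y\le1$, and at least $f(1)+f(x+y-1)$ otherwise. Since $f(0)=f(1)=0$, induction gives
$$
\sum_if(h_i)\ge f\Big(\Big\{\sum_ih_i\Big\}\Big),\qquad h_i\in[0,1]. \tag{A.2}
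$$
Let $\|\underline{\mathbf X}\|_\sigma\le1$. By Lemma 2.1, we may assume that both slabs have the same squared norm $x$. Then (3.3) and (A.2) yield $3x+2f(\{x\})\le m+n$, that is,
$$
3\lfloor x\rfloor+2F(\{x\})\le m+n .
$$
The left-hand side is strictly increasing in $x$. It equals $3r$ at $x=r$, and $3r+2$ at $x=r+1/2$. Since $\|\underline{\mathbf X}\|^2=2x$, both cases follow.

### The case $m+n=3r+1$

By (A.1), we now have
$$
r=a+b+1,\qquad m=r+a+1,\qquad n=r+b+1. \tag{A.3}
$$
Suppose that $N_2(m,n)>2r+1/4$. By scaling and Lemma 2.1, there is a tensor $[\mathbf A\,|\,\mathbf B]$ with spectral norm $\nu<1$ and
$$
\|\mathbf A\|^2=\|\mathbf B\|^2=r+\tfrac18 . \tag{A.4}
$$
We will derive a contradiction.

Fix $p=11/4$, and let $|\cdot|_p$ be the $\ell^p$ norm of a vector. This exponent is chosen such that both inequalities of Appendix B apply. For an $m\times n$ matrix $\mathbf C$ with singular values $\sigma_i$, define
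$$
D(\mathbf C)=\sigma_1\cdots\sigma_r\;\big|(\sigma_i)_{i>r}\big|_p .
$$
Interchanging the slabs if necessary, we assume that $D(\mathbf B)\ge D(\mathbf A)$. Let $\alpha_i$ be the singular values of $\mathbf A$, with $\alpha_i=0$ for $i>\min(m,n)$, and put
$$
\epsilon=\sum_{i\le r}(1-\alpha_i^2).
$$

**Lemma A.1.** *We have $\epsilon<1/4$.*

**Proof.** From (3.3), (A.4), and (A.2) applied to the squared singular values of $\mathbf B$, we obtain
$$
\sum_if(\alpha_i^2)\le\tfrac58-f(\tfrac18)=\tfrac{13}{16}-\log_2\tfrac43<\tfrac25 . \tag{A.5}
$$
Let $\rho$ be the number of indices with $\alpha_i^2>1/2$. By concavity, $f(h)\ge\frac12\min(h,1-h)$. Hence, the left-hand side of (A.5) is at least $\frac12|r+\frac18-\rho|$. For $\rho\ne r$, this is at least $7/16>2/5$. Therefore, $\rho=r$.

From (3.2) we have $f(1/4)=0.254\ldots>1/4$ and $f(3/4)=0.167\ldots>1/6$. Concavity now gives
$$
f(h)\ge\min\big(h,\tfrac14\big)\ \text{ on }[0,\tfrac12],\qquad
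f(h)\ge\tfrac23\min\big(1-h,\tfrac14\big)\ \text{ on }[\tfrac12,1].
$$
Suppose $\epsilon\ge1/4$. Then the terms with $i\le r$ contribute at least $1/6$ to (A.5). Since $\sum_{i>r}\alpha_i^2=\frac18+\epsilon$, the other terms contribute at least $1/4$. The total is at least $5/12>2/5$, which is impossible. $\Box$

Define positive numbers $\xi$, $\eta$, $\kappa$ and $w$ by
$$
\xi^2=1-\epsilon,\qquad\eta^2=\sum_{i>r}\alpha_i^2=\tfrac98-\xi^2,\qquad\kappa=\xi\eta,\qquad w^2=\frac{1-\kappa}{2\kappa}. \tag{A.6}
$$
Since $\prod_{i\le r}\alpha_i^2\ge1-\epsilon$ and all $\alpha_i\le1$, we have
$$
\alpha_r\ge\alpha_1\cdots\alpha_r\ge\xi . \tag{A.7}
$$
The number $w$ will be the weight of $\mathbf A$ in our second application of Lemma 3.2. We also need the exponents
$$
\lambda=\frac{w^2}{1-w^2},\qquad\gamma=\frac{w\xi}{1-w\xi},\qquad\mu_i=\frac{w\alpha_i}{1-w\alpha_i}\quad(i>r). \tag{A.8}
$$

**Lemma A.2.** *We have $w<1$, and*

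*(i) $\eta<w\le\xi$, so that $\gamma\ge\lambda\ge\mu_{r+1}\ge\mu_{r+2}\ge\cdots$;*

*(ii) $1/3\le w\eta\le1/2$;*

*(iii) $\gamma\ge1$ and $\gamma+\frac12\le p\lambda$.*

**Proof.** By Lemma A.1, $\xi^2$ lies in $[3/4,1]$. On this interval, $\kappa^2=\xi^2(\frac98-\xi^2)$ decreases from $9/32$ to $1/8$. It follows that $1/3<\kappa<2/3$ and $0.665<w<1$. In particular, $\eta^2\le3/8<w^2$.

The inequality $w\le\xi$ is equivalent to $x(\frac98-x)(1+2x)^2\ge1$ at $x=\xi^2$. The left-hand side is log-concave on $[3/4,1]$, with values $225/128$ and $9/8$ at the endpoints. This proves (i).

Next, $w^2\eta^2=\kappa(1-\kappa)/(2\xi^2)$, where $2/9\le\kappa(1-\kappa)\le1/4$. Hence, $1/9\le w^2\eta^2\le1/6$, which implies (ii).

Since $w\xi>1/2$, we have $\gamma\ge1$. Finally,
$$
\frac{\gamma+\frac12}{\lambda}=R(w,\xi):=\frac12\cdot\frac{1+w\xi}{w}\cdot\frac{1+w}{w}\cdot\frac{1-w}{1-w\xi}.
$$
For $0<w<1$ and $0<\xi\le1$, each factor is nonincreasing in $w$ and nondecreasing in $\xi$. If $w\ge3/4$, then $R(w,\xi)\le R(3/4,1)=49/18<p$. If $w<3/4$, then $\kappa=1/(1+2w^2)>8/17$, so $\kappa^2>7/32$. This forces $\xi^2<7/8$, and thus $\xi<15/16$. In this case, $R(w,\xi)\le R(0.665,15/16)<2.72<p$. $\Box$

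The following lemma is the central step. It bounds the singular values of the second slab in terms of those of the first.

**Lemma A.3.** *If $[\mathbf A\,|\,\mathbf C]$ has spectral norm at most 1, then*
$$
(1-w^2)\,D(\mathbf C)\le(1-w\xi)\prod_{i>r}(1-w\alpha_i). \tag{A.9}
$$

**Proof.** We may assume $D(\mathbf C)>0$. Put $v=\sqrt{1-w^2}$, and apply Lemma 3.2 to $w\mathbf A$ and $v\mathbf C$. Let $s_1,\dots,s_m$ and $t_1,\dots,t_n$ be the eigenvalues of $\mathbf S$ and $\mathbf T$.

First, we consider $w\mathbf A$. By (A.3), (A.7) and Lemma 3.1 (i),
$$
w\xi\le w\alpha_r\le\sqrt{s_{a+1}t_{b+1}} .
$$
We raise this to the power $\gamma-\lambda$, and multiply by the inequality of Lemma 3.1 (ii) with $e_i=\lambda$ for $i\le r$ and $e_i=\mu_i$ for $i>r$. These exponents are admissible by Lemma A.2 (i). Using (A.7) once more, we obtain
$$
w^{(r-1)\lambda}\,(w\xi)^\gamma\prod_{i>r}(w\alpha_i)^{\mu_i}\le\sqrt{K_SK_T}, \tag{A.10}
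$$
where
$$
K_S=s_{a+1}^{\gamma-\lambda}\,\prod_{i=1}^rs_i^\lambda\prod_{i=r+1}^ms_i^{\mu_i},
$$
and $K_T$ is the same expression with $(s,a,m)$ replaced by $(t,b,n)$.

Next, we consider $v\mathbf C$. Let $\sigma_i$ be its singular values. Let $\bar s_i$ and $\bar t_i$ be the decreasingly ordered eigenvalues of $\mathbf I-\mathbf S$ and $\mathbf I-\mathbf T$, and put $y_i=\sqrt{\bar s_i\bar t_i}$. We apply Lemma 3.1 (ii) with $e_i=1$ for $i\le r$, and $e_i=\sigma_i^p/\sum_{j>r}\sigma_j^p$ for $i>r$. The latter exponents sum to 1. Omitting indices with $\sigma_i=0$, the weighted arithmetic-geometric mean inequality gives
$$
\prod_{i\le r}\frac{\sigma_i}{y_i}\le\prod_{i>r}\Big(\frac{y_i}{\sigma_i}\Big)^{e_i}\le\Big(\sum_{i>r}e_i\frac{y_i^p}{\sigma_i^p}\Big)^{1/p}\le\frac{|(y_i)_{i>r}|_p}{|(\sigma_i)_{i>r}|_p}.
$$
By the Cauchy-Schwarz inequality, $|(y_i)_{i>r}|_p^2\le|(\bar s_i)_{i>r}|_p\,|(\bar t_i)_{i>r}|_p$. Since $m-r=a+1$, the $r$ largest eigenvalues of $\mathbf I-\mathbf S$ are the $1-s_i$ with $i\ge a+2$. Hence,
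$$
v^{r+1}D(\mathbf C)\le\sqrt{L_SL_T},\qquad
L_S=\big|(1-s_i)_{i\le a+1}\big|_p\prod_{i=a+2}^m(1-s_i), \tag{A.11}
$$
where $L_T$ is again obtained by replacing $(s,a,m)$ with $(t,b,n)$.

We now bound the product
$$
K_SL_S=\Big[\big|(1-s_i)_{i\le a+1}\big|_p\;s_{a+1}^\gamma\prod_{i\le a}s_i^\lambda\Big]\;\prod_{i=a+2}^{r}s_i^\lambda(1-s_i)\;\prod_{i=r+1}^ms_i^{\mu_i}(1-s_i).
$$
For $u\ge0$, let $c(u)$ be the maximum of $s^u(1-s)$ on $[0,1]$. It is attained at $s=u/(1+u)$, so (A.8) gives
$$
c(\lambda)=w^{2\lambda}v^2,\qquad c(\gamma)=(w\xi)^\gamma(1-w\xi),\qquad c(\mu_i)=(w\alpha_i)^{\mu_i}(1-w\alpha_i). \tag{A.12}
$$
The factor in square brackets is at most $c(\gamma)$. This follows from Lemma B.1 with $x_0=1-s_{a+1}$ and $x_i=1-s_i$ for $1\le i\le a$; its hypotheses hold by Lemma A.2 (iii). The middle product has $r-a-1=b$ factors. The same reasoning applies to $\mathbf T$, with $a$ and $b$ interchanged. Therefore,
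$$
K_SL_S\le c(\gamma)\,c(\lambda)^b\prod_{i>r}c(\mu_i),\qquad
K_TL_T\le c(\gamma)\,c(\lambda)^a\prod_{i>r}c(\mu_i).
$$
The two products over $i>r$ coincide, since $c(0)=1$. Multiplying (A.10) by (A.11), and using $a+b=r-1$, we arrive at
$$
w^{(r-1)\lambda}\,v^{r+1}\,(w\xi)^\gamma\,D(\mathbf C)\prod_{i>r}(w\alpha_i)^{\mu_i}\le c(\gamma)\,c(\lambda)^{(r-1)/2}\prod_{i>r}c(\mu_i).
$$
Substituting (A.12) and canceling the common positive factors yields (A.9). $\Box$

We are ready to derive the contradiction. For $\|\mathbf z\|=1$,
$$
\|z_1\mathbf A+z_2\mathbf B/\nu\|_2\le\nu\sqrt{|z_1|^2+|z_2|^2/\nu^2}\le1 ,
$$
so Lemma A.3 applies to $\mathbf C=\mathbf B/\nu$. By (A.7), we have $D(\mathbf B)\ge D(\mathbf A)\ge\xi\,|(\alpha_i)_{i>r}|_p>0$. Since $\nu<1$, also $D(\mathbf C)>D(\mathbf B)$. Hence,
$$
(1-w^2)\,\xi\;\frac{|(\alpha_i)_{i>r}|_p}{\prod_{i>r}(1-w\alpha_i)}<1-w\xi .
$$
By Lemma A.2 (ii), we may apply Lemma B.2 to the vector $(w\alpha_i)_{i>r}$, which has Euclidean norm $w\eta$. It shows that the fraction is at least $\eta/(1-w\eta)$. Thus
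$$
(1-w^2)\,\xi\eta<(1-w\xi)(1-w\eta).
$$
By (A.6), this can be written as $w(\xi+\eta)<1-\kappa+2w^2\kappa=2(1-\kappa)$. We square both sides and substitute $w^2=(1-\kappa)/(2\kappa)$ and $(\xi+\eta)^2=\frac98+2\kappa$. The result is $\frac98+2\kappa<8\kappa(1-\kappa)$, that is,
$$
8\big(\kappa-\tfrac38\big)^2<0 .
$$
This is impossible. Therefore $N_2(m,n)\le2r+1/4$, and Theorem 4.1 is proved. $\Box$

## Appendix B: Two scalar inequalities

Here, we prove the two inequalities used in Appendix A. As before, $p=11/4$ and $c(u)=u^u/(1+u)^{1+u}$. We write $\ell(x)=-\ln(1-x)$.

**Lemma B.1.** *Let $\gamma\ge1$ and $\gamma+\frac12\le p\lambda$. If $\mathbf x=(x_0,\dots,x_a)$ satisfies $0\le x_i\le x_0\le1$ for all $i$, then*
$$
H(\mathbf x):=|\mathbf x|_p\,(1-x_0)^\gamma\prod_{i=1}^a(1-x_i)^\lambda\le c(\gamma).
$$

**Proof.** Let $\mathbf x$ maximize $H$ on this compact set. The maximum is positive, so $0<x_0<1$. The vector $\tau\mathbf x$ is admissible for $0\le\tau\le1$, so the derivative of $\ln H(\tau\mathbf x)$ at $\tau=1$ is nonnegative. This implies $\gamma x_0/(1-x_0)\le1$ and, hence, $x_0\le1/2$.

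On $(0,1/2]$ we have $x\ell'(x)\le2x\le p\,\ell(x)$, so $\ell(x)/x^p$ is nonincreasing there. With $y=\sum_{i\ge1}(x_i/x_0)^p$, it follows that $\sum_{i\ge1}\ell(x_i)\ge y\,\ell(x_0)$. Therefore,
$$
H(\mathbf x)\le(1+y)^{1/p}\,x_0(1-x_0)^{\gamma+\lambda y}\le(1+y)^{1/p}\,c(\gamma+\lambda y).
$$
We have $(\ln c)'(u)=-\ln(1+1/u)\le-1/(u+\frac12)$. Hence, the logarithmic derivative of the right-hand side with respect to $y\ge0$ is at most
$$
\frac1{p(1+y)}-\frac{\lambda}{\gamma+\frac12+\lambda y}\le0 .
$$
The right-hand side is thus largest at $y=0$, where it equals $c(\gamma)$. $\Box$

**Lemma B.2.** *Let $\mathbf x$ have nonnegative entries and Euclidean norm $\tau\in[1/3,1/2]$. Then*
$$
\frac{|\mathbf x|_p}{\prod_i(1-x_i)}\ge\frac{\tau}{1-\tau}.
$$

**Proof.** Omit the zero entries, and put $q_i=x_i^2/\tau^2$. Then $\sum_iq_i=1$ and $|\mathbf x|_p^p=\tau^2\sum_iq_ix_i^{p-2}$. Note that $(p-2)/p=3/11$. Concavity of the logarithm gives
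$$
\ln|\mathbf x|_p+\sum_i\ell(x_i)\ge\frac2p\ln\tau+\sum_iq_i\,g(x_i),\qquad
g(x)=\frac3{11}\ln x+\tau^2\,\frac{\ell(x)}{x^2}.
$$
Since $\frac2p\ln\tau+g(\tau)=\ln\tau+\ell(\tau)$ and $x_i\le\tau$, it suffices to show that $g$ is nonincreasing on $(0,\tau]$.

The power series of $\ell$ yields
$$
x\,g'(x)=\frac3{11}-\tau^2\Big(\frac1x-\sum_{j\ge3}\Big(1-\frac2j\Big)x^{j-2}\Big),
$$
which is increasing in $x$. Its value at $x=\tau$ is
$$
\frac3{11}-\Big(2\ell(\tau)-\frac{\tau}{1-\tau}\Big).
$$
The expression in parentheses has derivative $(1-2\tau)/(1-\tau)^2$, so it is nondecreasing on $[1/3,1/2]$. At $\tau=1/3$ it equals $2\ln\frac32-\frac12>0.31>3/11$. Hence, $g'(x)<0$ on $(0,\tau]$. $\Box$

## References

[1] A. Agrachev, K. Kozhasov and A. Uschmajew (2020) Chebyshev polynomials and best rank-one approximation ratio. *SIAM Journal on Matrix Analysis and Applications*, **41**, 308–331.

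[2] T. Ando (1973) Structure of operators with numerical radius one. *Acta Scientiarum Mathematicarum (Szeged)*, **34**, 11–15.

[3] T. Ando (2004) Cones and norms in the tensor product of matrix spaces. *Linear Algebra and its Applications*, **379**, 3–41.

[4] M. Argerami (2017) The matricial range of $E_{21}$. arXiv:1710.08622.

[5] G. Aubrun, K.R. Davidson, A. Müller-Hermes, V.I. Paulsen and M. Rahaman (2024) Completely bounded norms of $k$-positive maps. arXiv:2401.12352.

[6] L. Chen, A. Xu and H. Zhu (2010) Computation of the geometric measure of entanglement for pure multiqubit states. *Physical Review A*, **82**, 032301.

[7] F. Cobos, T. Kühn and J. Peetre (1999) On $\mathfrak G_p$-classes of trilinear forms. *Journal of the London Mathematical Society*, **59**, 1003–1022.

[8] F. Cobos, T. Kühn and J. Peetre (2000) Extreme points of the complex binary trilinear ball. *Studia Mathematica*, **138**, 81–92.

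[9] H. Derksen, S. Friedland, L.-H. Lim and L. Wang (2017) Theoretical and computational aspects of entanglement. arXiv:1705.07160.

[10] R.A. Horn and C.R. Johnson (1991) *Topics in Matrix Analysis*. Cambridge University Press.

[11] X. Kong and D. Meng (2015) The bounds for the best rank-1 approximation ratio of a finite dimensional tensor space. *Pacific Journal of Optimization*, **11**, 323–337.

[12] K. Kozhasov and J. Tonelli-Cueto (2022) Probabilistic bounds on best rank-one approximation ratio. arXiv:2201.02191.

[13] T. Kühn and J. Peetre (2006) Embedding constants of trilinear Schatten–von Neumann classes. *Proceedings of the Estonian Academy of Sciences, Physics and Mathematics*, **55**, 174–181.

[14] Z. Li, Y. Nakatsukasa, T. Soma and A. Uschmajew (2018) On orthogonal tensors and best rank-one approximation ratio. *SIAM Journal on Matrix Analysis and Applications*, **39**, 400–425.

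[15] L. Qi (2011) The best rank-one approximation ratio of a tensor space. *SIAM Journal on Matrix Analysis and Applications*, **32**, 430–442.

[16] J. Steinberg and O. Gühne (2022) Finding maximal quantum resources. arXiv:2210.13475.

[17] S. Tamaryan, T.-C. Wei and D. Park (2009) Maximally entangled three-qubit states via geometric measure of entanglement. *Physical Review A*, **80**, 052315.

[18] T.-C. Wei and P.M. Goldbart (2003) Geometric measure of entanglement and applications to bipartite and multipartite quantum states. *Physical Review A*, **68**, 042307.
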